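# A size-independent gap between typical and worst-case chaotic growth in classical many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curvature bounds on the largest Lyapunov exponent hold for every trajectory, so they cannot fall below the growth rate of the most unstable equilibrium. We prove that typical trajectories obey a strictly lower ceiling, with a gap that survives the thermodynamic limit. For local interactions with bounded forces and bounded second and fourth derivatives, almost every initial condition has $\lambda_{\max}\le\gamma\Omega$. Here $\Omega$ is the curvature bound and $\gamma<1$ is explicit and independent of size and energy. No ergodicity is assumed. For cosine interactions on any graph, $\gamma=5^{1/4}/2<3/4$. For the rotor (Josephson junction) chain this gives $\lambda_{\max}\le5^{1/4}\sqrt{J/m}$, although the largest stretching rate over any fixed time window tends to $2\sqrt{J/m}$ as the chain grows, at every temperature. The same ceiling governs the thermal out-of-time-order correlator, whose exponent we determine within a factor of three for long chains.

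---

*Introduction.*— How fast can a classical many-body system lose the memory of its initial state? Quantum systems obey a thermal bound on chaos [1]. For classical systems there are geometric estimates of the Lyapunov exponent [2] and a conjectured restriction on its growth with energy [3], but few proved bounds that are uniform in the number of particles.

Das [4] recently bounded $\lambda_{\max}$ through the symmetric part of the stability matrix. For a chain of rotors with inertia $m$ and coupling $J$, this gives $\lambda_{\max}\le 1/(2m)+2J$ on every trajectory. That work also proposed a lower "ergodic ceiling" for typical motion, tending to $1/(2m)$ for long chains. The proposal rests on replacing the Hessian by its thermal mean and is not proved. It leaves open whether typical motion really is subject to a stronger constraint than arbitrary motion.

Existing methods do not settle this. Classical Lieb–Robinson estimates for bounded curvature [5,6] and auxiliary-function bounds [7] apply to all trajectories, including unstable equilibria. Thermal averaging of the Hessian norm does not help either, because a long chain always contains a region close to its most unstable configuration. Excluding the persistence of such regions would seem to require ergodic properties that nobody can prove.

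In this Letter we obtain a lower ceiling without ergodic input. We follow a whole curve of initial conditions and use the fact that rapid stretching sweeps the curve across the region of negative curvature. Controlling curves by their higher derivatives goes back to Yomdin [8], and one of our estimates is in the spirit of the Lasota–Yorke inequality [9]. The new step is to pair an $\ell^2$ estimate for the first variation with an $\ell^1$ estimate for the second, so that no constant depends on dimension. To our knowledge, this gives the first size-uniform bound for the rotor chain that lies below its worst-case rate.

*Main result.*— Consider

$$
H=\tfrac12\,\mathbf p\cdot M^{-1}\mathbf p+\sum_bJ_b\,\Phi_b(r_b),\qquad r_b=A_b\mathbf q,\qquad J_b>0. \tag{1}
$$

Here $\mathbf q\in\mathbb R^n$, with angles lifted to the real line, and $M$ is a positive definite mass matrix. The sum is finite. Each linear map $A_b:\mathbb R^n\to\mathbb R^{d_b}$ selects the variables entering one interaction term, which we call a bond. We assume that $\Phi_b\in C^4$ and that, for some constants $F,B>0$ and all unit vectors $u,e$,

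$$
|\Phi_b'|\le F,\qquad\|\Phi_b''\|\le1,\qquad|\Phi_b''''[u,u,e,e]|\le B. \tag{2}
$$

Define

$$
\Omega^2=\max_b\sum_{b'}J_{b'}\,\|A_bM^{-1}A_{b'}^T\|,\qquad K=F\sqrt B. \tag{3}
$$

For local interactions of bounded strength, $\Omega$ is bounded independently of system size.

We measure a tangent vector $v=(\delta\mathbf q,\delta\mathbf p)$ by $|v|^2=\Omega^2\,\delta\mathbf q\cdot M\delta\mathbf q+\delta\mathbf p\cdot M^{-1}\delta\mathbf p$. If $\varphi_t$ is the flow, then $\lambda_{\max}=\limsup_{t\to\infty}t^{-1}\ln\|D\varphi_t\|$. An elementary estimate gives $\lambda_{\max}\le\Omega$ on every trajectory (Supplemental Material, SM I). We call this the *curvature bound*.

Our main result is the *generic ceiling* (SM II). For Lebesgue-almost every initial condition,

$$
\boxed{\lambda_{\max}\le\gamma\,\Omega,\qquad\gamma<1.} \tag{4}
$$

Under (2), one may take for $\gamma$ the unique root in $(2^{-1/2},1)$ of

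$$
(2\gamma^2-1)(4\gamma^2-1)=2K\sqrt{1-\gamma^2}. \tag{5}
$$

For cosine interactions, $\Phi_b(r)=1-\cos(r-\theta_b)$ with arbitrary phases $\theta_b$, one may take the smaller value

$$
\gamma=\frac{5^{1/4}}2=0.7476\ldots \tag{6}
$$

The ceiling also holds almost everywhere on each regular energy shell, for perturbations tangent to the shell.

Equation (4) follows from a quantitative estimate. Let $z(s)$, $s\in\mathbb R$, be a $C^2$ curve of initial conditions with bounded first and second derivatives. Let $\chi\ge0$ be a $C^1$ weight with $\chi$ and $\chi'$ integrable. Set

$$
v=\partial_s\varphi_t(z(s)),\qquad u_b=\partial_sr_b,\qquad w_b=\partial_s^2r_b,\qquad\|f\|_1=\sum_bJ_b|f_b|.
$$

Then for every $\alpha\in(\gamma,1)$,

$$
\int\chi(s)\,\sup_{t\ge0}\Big[e^{-2\alpha\Omega t}\,|v(s,t)|^2\Big]\,ds\le C\,\mathcal N. \tag{7}
$$

The constant $C$ depends only on $\alpha$ and $K$. The factor $\mathcal N$ involves only the data at $t=0$:

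$$
\mathcal N=\int\Big[\chi|v_0|^2+F\chi\Big(\|w_0\|_1+\frac{\|\dot w_0\|_1}{\Omega}\Big)+F|\chi'|\Big(\|u_0\|_1+\frac{\|\dot u_0\|_1}{\Omega}\Big)\Big]ds. \tag{8}
$$

The mechanism is as follows. Growth at a rate close to $\Omega$ requires $u$ to sit on bonds where $\Phi''\approx-1$. Integration by parts along the curve turns $\int\Phi''u^2\,ds$ into $-\int\Phi'w\,ds$, so this concentration requires a large second variation $w$. When the growth rate exceeds $\Omega/2$, however, $w$ is controlled by its source $\Phi'''u^2$. That source vanishes exactly where the curvature is extremal, so the two requirements conflict.

*Model.*— The ring of $N\ge3$ rotors studied in Ref. [4] has

$$
H=\sum_{i=1}^N\frac{p_i^2}{2m}+J\sum_{i=1}^N\big[1-\cos(q_{i+1}-q_i)\big],\qquad\Omega=2\sqrt{J/m}. \tag{9}
$$

For even $N$, the equilibrium with all $r_i=\pi$ has exponent exactly $\Omega$. Thus $2\sqrt{J/m}$ is the best size-independent bound valid for all trajectories. It never exceeds $1/(2m)+2J$. Almost every trajectory obeys the stronger bound

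$$
\boxed{\lambda_{\max}\le5^{1/4}\sqrt{J/m}=1.495\ldots\sqrt{J/m}} \tag{10}
$$

for every $N$ and at all energies. On a graph of maximal degree $z$, with couplings of magnitude at most $J$ and any frustration, $\Omega^2\le2zJ/m$. The ceiling is then $5^{1/4}\sqrt{zJ/2m}$.

Equation (7) also controls the classical out-of-time-order correlator (OTOC) in the Gibbs state at temperature $T>0$, with $k_B=1$. In terms of Poisson brackets, define

$$
\mathcal C(t)=\sum_j\Big\langle4mJ\,\{q_j(t),q_1\}^2+\{p_j(t),q_1\}^2\Big\rangle_T .
$$

This is $\langle|v(t)|^2\rangle_T$ for a unit kick of one momentum. Choosing $\alpha=3/4$ gives (SM III)

$$
\mathcal C(t)\le C\big(1+\sqrt{J/T}\big)\,e^{3\sqrt{J/m}\,t} \tag{11}
$$

for all $N$, $T$ and $t\ge0$, with an absolute constant $C$. The curvature bound gives 4 in place of 3 in the exponent.

At $m=J=1$, the value $1/(2m)$ proposed in Ref. [4] is smaller than (10). It cannot, however, be a general ceiling for a chaotic chain. Rescaling time shows that $\lambda_{\max}\sqrt{m/J}$ depends only on $N$ and on the reduced initial data $(\mathbf q,\mathbf p/\sqrt{mJ})$. A bound $\lambda_{\max}\le1/(2m)$ for all $J$ would therefore force $\lambda_{\max}=0$. Equation (10) has the correct scaling, and it proves the value $1/(2m)$ in the range $mJ\le1/(4\sqrt5)$.

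*Sharpness.*— Two further results show what (10) achieves and how much room remains (SM III).

First, for every fixed $t>0$ and $T>0$,

$$
\frac1t\ln\|D\varphi_t\|\longrightarrow2\sqrt{J/m}\qquad\text{in Gibbs probability as }N\to\infty. \tag{12}
$$

By (10), the limits $N\to\infty$ and $t\to\infty$ do not commute at any temperature. The proof also shows that changing the relative weight of positions and momenta in the norm cannot lower this rate. Hence (10) cannot be reached by averaging the largest stretching rate in such a norm, whether instantaneous or over a fixed window.

Second, let $\lambda_{(2)}=\limsup_{t\to\infty}(2t)^{-1}\ln\mathcal C(t)$. For every $N\ge5$ and $T>0$,

$$
\frac12\sqrt{\cos\frac{\pi}{N-2}}\;\le\;\lambda_{(2)}\sqrt{m/J}\;\le\;5^{1/4}. \tag{13}
$$

The ratio of the two bounds tends to $2.99\ldots$ as $N\to\infty$. The lower bound comes from the saddle mechanism of Xu, Scaffidi and Cao [10], for which we supply a proof. Applied to a single pendulum, the same argument shows that (7) is false for $\alpha<1/2$. The optimal constant in (7) for cosine interactions therefore lies between $1/2$ and $0.748$.

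*Discussion and Outlook.*— Typical trajectories, maximizing trajectories and mean-square averages define different exponents [10,11]. For the rotor chain we have separated the worst case from the other two by a fixed factor, uniformly in size and temperature. The interval $5^{1/4}\sqrt{J/m}<\lambda_{\max}\le2\sqrt{J/m}$ is reached only from a set of measure zero. Since the proof uses no invariant measure, this holds for any ensemble with a density, in or out of equilibrium.

We do not claim that $5^{1/4}$ is optimal, and we prove no lower bound on the typical exponent. Equation (13) shows that a ceiling vanishing at low or high temperature cannot come from the mean square, so it would need a different method. Interactions with unbounded forces, such as those of the Fermi–Pasta–Ulam–Tsingou chain, are not covered.

---

# Supplemental Material

## SM I. Curvature bound from operator norms

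### Bond variables and variational equations

Measuring time in units of $1/\Omega$ replaces $J_b$ by $J_b/\Omega^2$ and divides both sides of (7) by $\Omega^2$. We therefore set $\Omega=1$.

Let $x=M^{1/2}\mathbf q$ and $(Dx)_b=A_bM^{-1/2}x$. Give bond fields the inner product $(f,f')=\sum_bJ_b\,f_b\cdot f'_b$, with norm $\|f\|$, and let $D^*$ be the corresponding adjoint. The equation of motion is $\ddot x=-D^*\Phi'(Dx)$, where $\Phi'$ acts bond by bond.

The operator $G=DD^*$ is

$$
(Gf)_b=\sum_{b'}A_bM^{-1}A_{b'}^T\,J_{b'}f_{b'}.
$$

The numbers $k_{bb'}=\|A_bM^{-1}A_{b'}^T\|$ are symmetric in $b,b'$, and $\sum_{b'}k_{bb'}J_{b'}\le1$ by (3). Hence

$$
\|Gf\|_1\le\sum_{b,b'}J_bJ_{b'}k_{bb'}|f_{b'}|\le\|f\|_1, \tag{S1}
$$

$$
(f,Gf)\le\sum_{b,b'}J_bJ_{b'}k_{bb'}\frac{|f_b|^2+|f_{b'}|^2}2\le\|f\|^2. \tag{S2}
$$

By (S2), $D$ and $D^*$ have operator norm at most 1.

Put $\xi=\partial_sx$, so that $u=D\xi$ and $|v|^2=|\xi|^2+|\dot\xi|^2$. Differentiating the equation of motion in $s$ gives

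$$
\ddot\xi=-D^*\Phi''u,\qquad\ddot u=-G\Phi''u,\qquad\ddot w=-Gh,\qquad h_b=\Phi_b''w_b+\Phi_b'''[u_b,u_b]. \tag{S3}
$$

### Bound for every trajectory

Since $|\ddot\xi|\le\|u\|\le|\xi|$, we have $\frac12\frac{d}{dt}|v|^2\le2|\xi||\dot\xi|\le|v|^2$. Similarly, (S1) gives $\|\ddot u\|_1\le\|u\|_1$. Therefore

$$
|v(t)|\le e^t|v_0|,\qquad\|u(t)\|_1\le e^t\big(\|u_0\|_1+\|\dot u_0\|_1\big). \tag{S4}
$$

The first inequality is the curvature bound.

### The third derivative near extremal curvature

We use Glaeser's inequality [12]. For unit vectors $u,e$, the function $f(\tau)=1+u\cdot\Phi_b''(r+\tau e)u$ is nonnegative and has $|f''|\le B$. Thus $0\le f(0)+\tau f'(0)+B\tau^2/2$ for all $\tau$, which forces $f'(0)^2\le2Bf(0)$. Maximizing over $e$ gives

$$
|\Phi_b'''[u,u]|\le\sqrt{2By},\qquad y=1+u\cdot\Phi_b''u\in[0,2]. \tag{S5}
$$

In particular, $\Phi_b'''$ is bounded. On any bounded time interval, $v$, $u$, $w$ and $h$ are therefore bounded uniformly in $s$.

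## SM II. Generic ceiling from the second variation

Fix $\alpha\in(1/2,1)$ and a finite horizon $\tau$. Write

$$
\langle f\rangle=\int_0^\tau dt\,e^{-2\alpha t}\int ds\,\chi(s)f(s,t).
$$

All averages below are finite by SM I.

### Energy estimate for the first variation

For $\eta>0$, let $P=|\dot\xi|^2+\eta\|u\|^2$. By (S3) and $\|\dot u\|\le|\dot\xi|$,

$$
\dot P=2(\dot u,\eta u-\Phi''u)\le2\alpha|\dot\xi|^2+\frac1{2\alpha}\|\eta u-\Phi''u\|^2.
$$

It follows that

$$
2\alpha\,\frac d{dt}\big(e^{-2\alpha t}P\big)\le e^{-2\alpha t}\Big(\|\eta u-\Phi''u\|^2-4\alpha^2\eta\|u\|^2\Big).
$$

Integrate in $t$ and $s$, using $P(\tau)\ge0$ and $P(0)\le(1+\eta)|v_0|^2$. This gives

$$
4\alpha^2\eta\,\langle\|u\|^2\rangle-\langle\|\eta u-\Phi''u\|^2\rangle\le2\alpha(1+\eta)\int\chi|v_0|^2\,ds. \tag{S6}
$$

### An $\ell^1$ estimate for the second variation

Equations (S1) and (S3) imply

$$
\|w(t)\|_1\le\|w_0\|_1+t\|\dot w_0\|_1+\int_0^t(t-t')\,\|h(t')\|_1\,dt'.
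$$

Multiply by $4\alpha^2e^{-2\alpha t}\chi$ and integrate. Since $\int_{t'}^\tau(t-t')e^{-2\alpha t}dt\le e^{-2\alpha t'}/(4\alpha^2)$, we obtain

$$
4\alpha^2\langle\|w\|_1\rangle-\langle\|h\|_1\rangle\le\int\chi\big(2\alpha\|w_0\|_1+\|\dot w_0\|_1\big)\,ds. \tag{S7}
$$

### Integration by parts along the curve

Let $g_b:\mathbb R^{d_b}\to\mathbb R^{d_b}$ be $C^1$ maps with bounded derivatives and $|g_b|\le2F$. Then

$$
\partial_s\big[g_b(r_b)\cdot u_b\big]=u_b\cdot g_b'(r_b)u_b+g_b(r_b)\cdot w_b.
$$

We integrate by parts in $s$. There are no boundary terms, because integrability of $\chi$ and $\chi'$ implies $\chi\to0$ at infinity. The second bound in (S4), together with $2\alpha>1$, gives

$$
\Big\langle\sum_bJ_b\big(u_b\cdot g_b'u_b+g_b\cdot w_b\big)\Big\rangle\le\frac{2F}{2\alpha-1}\int|\chi'|\big(\|u_0\|_1+\|\dot u_0\|_1\big)\,ds. \tag{S8}
$$

### A pointwise criterion

For $\nu\ge0$ and arbitrary vectors $r,u,w\in\mathbb R^{d_b}$, define

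$$
\begin{aligned}
Q_b={}&4\alpha^2\eta|u|^2-|\eta u-\Phi_b''u|^2+u\cdot g_b'u+g_b\cdot w\\
&+\nu\Big(4\alpha^2|w|-\big|\Phi_b''w+\Phi_b'''[u,u]\big|\Big),
\end{aligned}
$$

with all functions evaluated at $r$. Suppose that, for some $\Delta>0$,

$$
Q_b\ge\Delta|u|^2\qquad\text{for all }b,r,u,w. \tag{S9}
$$

Add (S6), (S8) and $\nu$ times (S7). The left side of the sum is exactly $\langle\sum_bJ_bQ_b\rangle$. By (S9) and the definition (8),

$$
\Delta\,\langle\|u\|^2\rangle\le\max\Big\{2\alpha(1+\eta),\ \frac{2\alpha\nu}F,\ \frac2{2\alpha-1}\Big\}\,\mathcal N. \tag{S10}
$$

The right side does not depend on $\tau$. We now verify (S9) for every $\alpha\in(\gamma,1)$, with $\eta$, $\nu/F$ and $\Delta$ depending only on $\alpha$ and $K$.

### Cosine interactions

Here $F=B=1$. Absorb $\theta_b$ into $r$. The condition $\alpha>5^{1/4}/2$ means that $\Lambda:=16\alpha^4>5$. Choose

$$
\eta=\frac1{2\alpha^2},\qquad g(r)=-2\eta\sin r,\qquad\nu=\frac{2\eta}{\sqrt{\Lambda-1}}.
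$$

Then $\eta^2=4/\Lambda<1$, so $|g|\le2$. Also

$$
4\alpha^2\eta-(\eta-\cos r)^2+g'(r)=1-\eta^2+\sin^2r.
$$

The triangle inequality gives

$$
Q\ge\big(1-\eta^2+\sin^2r-\nu|\sin r|\big)u^2+\big(4\alpha^2\nu-\nu|\cos r|-2\eta|\sin r|\big)|w|.
$$

The coefficient of $|w|$ is nonnegative, since

$$
\nu|\cos r|+2\eta|\sin r|\le\sqrt{\nu^2+4\eta^2}=\nu\sqrt\Lambda=4\alpha^2\nu.
$$

Completing the square shows that the coefficient of $u^2$ is at least

$$
\Delta=1-\eta^2-\frac{\nu^2}4=1-\frac{\eta^2\Lambda}{\Lambda-1}=\frac{\Lambda-5}{\Lambda-1}>0.
$$

This proves (S9) for the constant (6).

### General interactions

Put $\epsilon=2(1-\alpha^2)>0$ and $k=K/(4\alpha^2-1)$. Choose

$$
\eta=1,\qquad g_b=-\kappa\Phi_b',\qquad\nu=\frac{\kappa F}{4\alpha^2-1},\qquad\kappa=\frac2{1+k/\sqrt{2\epsilon}}<2.
$$

After the triangle inequality, the terms in $Q_b$ containing $w$ sum to at least $[\nu(4\alpha^2-1)-\kappa F]\,|w|=0$.

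The remaining terms are homogeneous of degree two in $u$, so take $|u|=1$. With $y$ as in (S5), we have $|u-\Phi_b''u|^2\le4-2y$ and $u\cdot g_b'u=\kappa(1-y)$. Hence

$$
Q_b\ge2(y-\epsilon)+\kappa\big(1-y-k\sqrt{2y}\big).
$$

By concavity, $\sqrt{2y}\le\sqrt{2\epsilon}+(y-\epsilon)/\sqrt{2\epsilon}$. Our choice of $\kappa$ cancels the terms proportional to $y-\epsilon$, leaving

$$
Q_b\ge\Delta=\kappa\big(1-\epsilon-k\sqrt{2\epsilon}\big)=\kappa\Big[2\alpha^2-1-\frac{2K\sqrt{1-\alpha^2}}{4\alpha^2-1}\Big].
$$

On $(2^{-1/2},1)$, the left side of (5) increases from zero and the right side decreases to zero. The root $\gamma$ is therefore unique, and $\Delta>0$ for $\alpha\in(\gamma,1)$. This proves (S9) in general.

### From mean growth to almost every trajectory

Let $Y(s)=\int_0^\infty e^{-2\alpha t}\|u\|^2dt$. Sending $\tau\to\infty$ in (S10) gives $\int\chi Y\,ds\le C\mathcal N$.

Since $|\ddot\xi|\le\|u\|$ and $2\alpha>1$, the Cauchy–Schwarz inequality gives

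$$
|\dot\xi(t)|\le e^{\alpha t}\big(|v_0|+\sqrt Y\big).
$$

One more integration gives $|\xi(t)|\le3e^{\alpha t}(|v_0|+\sqrt Y)$. Thus

$$
\sup_{t\ge0}e^{-2\alpha t}|v|^2\le20\big(|v_0|^2+Y\big),
$$

and (7) follows.

Now apply (7), with Gaussian $\chi$, to each line parallel to a coordinate axis of phase space. On each such line, the image of the coordinate vector under $D\varphi_t$ is $O(e^{\alpha t})$ for almost every $s$. By Fubini's theorem this holds for all $2n$ coordinate vectors at almost every point. Hence $\lambda_{\max}\le\alpha$ almost everywhere. Letting $\alpha\downarrow\gamma$ along a sequence proves (4).

On a regular energy shell, use instead the coordinate curves of countably many local charts, with compactly supported $\chi$.

## SM III. Specialization to the rotor chain

### Stretching over a fixed time window

In units $\Omega=1$, the bond angles $r_j=q_{j+1}-q_j$ obey

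$$
\ddot r_j=\tfrac14\big(\sin r_{j+1}-2\sin r_j+\sin r_{j-1}\big).
$$

Fix $t>0$, positive integers $\ell,k$, and $\epsilon>0$. Call a run of $\ell+2k+1$ consecutive bonds *inverted* if initially $|r_j-\pi|\le\epsilon$ (modulo $2\pi$) and $|\dot r_j|\le\epsilon$ throughout the run.

Such a run exists with Gibbs probability tending to one as $N\to\infty$. Indeed, the momenta are independent Gaussians. The joint density of $r_1,\dots,r_{N-1}$ is at most $e^{2J/T}$ times the product of normalized densities proportional to $e^{(J/T)\cos r_j}$. Under the product law, runs that share no site are inverted independently, each with the same positive probability.

For a bond at least $i\ge1$ steps from both ends of an inverted run,

$$
|r_j(t')-\pi|\le\epsilon\sum_{a=0}^{2i-1}\frac{t'^a}{a!}+\frac{t'^{2i}}{(2i)!}.
$$

This follows by induction on $i$, integrating the equation of motion twice. The first step uses $|\sin r|\le1$ and the later steps use $|\sin r|\le|r-\pi|$. On the central $\ell+1$ bonds, for $0\le t'\le t$, we therefore have

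$$
0\le1+\cos r_j(t')\le\epsilon_1:=\epsilon e^t+\frac{t^{2k}}{(2k)!}.
$$

Let $\zeta_j=(-1)^j/\sqrt\ell$ on the $\ell$ sites between these bonds, and $\zeta_j=0$ elsewhere. The vector $D^*D\zeta-\zeta$ has four nonzero entries, each of magnitude $1/(4\sqrt\ell)$. Consequently

$$
|\zeta+D^*\Phi''D\zeta|\le\epsilon_1+\ell^{-1/2}.
$$

Thus $v^*(t')=e^{t'}(\zeta,\zeta)$ solves the tangent equation up to a residual of norm at most $e^{t'}(\epsilon_1+\ell^{-1/2})$. Duhamel's formula and (S4) give

$$
|D\varphi_t\,v^*(0)-e^tv^*(0)|\le te^t\big(\epsilon_1+\ell^{-1/2}\big),\qquad|v^*(0)|=\sqrt2. \tag{S11}
$$

The error is arbitrarily small for large $\ell,k$ and small $\epsilon$. Together with $\|D\varphi_t\|\le e^t$, this proves (12).

Equation (S11) exhibits an approximate eigenvector with eigenvalue $e^t$. The lower bound therefore persists for any fixed relative weight of positions and momenta in the norm.

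### Upper bound on the correlator

Return to physical units. Fix all variables except $s=p_1/\sqrt m$. Its conditional Gibbs density $\chi$ is Gaussian with variance $T$, so $\int|\chi'|\,ds=\sqrt{2/(\pi T)}$.

Along this line, $|v_0|=1$, $u_0=w_0=\dot w_0=0$, and $\|\dot u_0\|_1/\Omega=\sqrt J$. Hence

$$
\mathcal N=1+\sqrt{\frac{2J}{\pi T}}.
$$

Average (7) over the remaining variables. Taking $\alpha=3/4$ gives (11). Letting $\alpha\downarrow5^{1/4}/2$ gives the upper bound in (13).

### Lower bound from a saddle

Consider a nondegenerate equilibrium with exactly one unstable direction, of rate $\sigma$. Suppose the ensemble has a density bounded below by a positive constant near it. We show that a momentum kick along the unstable direction satisfies

$$
\liminf_{t\to\infty}\frac1t\ln\langle|v(t)|^2\rangle_T\ge\sigma. \tag{S12}
$$

This is the estimate of Ref. [10] for one unstable direction. We prove it with an isolating neighborhood of the kind used by Conley [13].

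In normal coordinates, put $a_\pm=\dot x_1\pm\sigma x_1$ and $y=(\omega_kx_k,\dot x_k)_{k\ge2}$, where $\omega_k>0$ are the stable frequencies. Consider the box $|a_+|\le\rho$, $|a_-|\le3\rho$, $|y|\le3\rho$, with $\rho$ small. Inside it,

$$
\dot a_\pm=\pm\sigma a_\pm+O(\rho^2),\qquad\dot y=Ry+O(\rho^2),\qquad2(H-H_0)=a_+a_-+|y|^2+O(\rho^3).
$$

Here $R$ is antisymmetric, and the remainders in the equations of motion have derivatives of size $O(\rho)$.

Take initial data $(a_+,a_-,y)=(s,\,a_0+s,\,y_0)$ with $|s|,|a_0|,|y_0|\le\rho$. Varying $s$ is the required kick.

Energy conservation gives $|y|^2\le6\rho^2+O(\rho^3)$ while the orbit stays in the box. The flow points inward on $|a_-|=3\rho$. Orbits therefore leave only through $a_+=\pm\rho$, and they do so transversally. The values of $s$ that exit through the two faces form disjoint, nonempty, relatively open subsets of $[-\rho,\rho]$. By connectedness, some $s_*$ never exits.

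The tangent vector starts at $(1,1,0)$, in the cone $\delta a_-^2+|\delta y|^2\le\delta a_+^2$. On the boundary of this cone,

$$
\frac d{dt}\big(\delta a_+^2-\delta a_-^2-|\delta y|^2\big)\ge\big(2\sigma-O(\rho)\big)\,\delta a_+^2>0.
$$

The cone is thus preserved, and $\partial_sa_+(t)\ge e^{(\sigma-O(\rho))t}$ as long as the orbit stays in the box.

Let $I_t$ be the maximal interval containing $s_*$ whose orbits remain in the box up to time $t>0$. At its endpoints $|a_+(t)|=\rho$, since otherwise transversality would allow the interval to be extended. So $a_+(t)$ increases from $-\rho$ to $\rho$ across $I_t$, and

$$
\int_{I_t}\big(\partial_sa_+(t)\big)^2ds\ge2\rho\,e^{(\sigma-O(\rho))t}.
$$

Integrating over $a_0,y_0$ and then letting $\rho\to0$ in the exponent proves (S12).

For a single pendulum, $\sigma=\Omega$. Hence (7) cannot hold with $\alpha<1/2$.

For the ring with $N\ge5$, remove the freely moving center of mass, which decouples in both the dynamics and the Gibbs measure. Put $\theta=\pi/(N-2)$, and take $r_j=-\theta$ for $j<N$ and $r_N=\pi+\theta$. These angles sum to zero and have equal sines, so they define an equilibrium. Its Hessian form is

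$$
J\cos\theta\,\Big(\sum_{j<N}u_j^2-u_N^2\Big)\qquad\text{on}\qquad\sum_ju_j=0.
$$

The form is positive definite on the hyperplane $u_N=0$. It is negative on the vector with $u_N=1$ and $u_j=-1/(N-1)$ for $j<N$, which is orthogonal to that hyperplane with respect to the form. The equilibrium is therefore nondegenerate, with exactly one unstable direction.

The trial displacement $\delta q_1=1$, $\delta q_N=-1$ gives the form the value $-2J\cos\theta$ and has squared mass norm $2m$. Hence $\sigma^2\ge(J/m)\cos\theta$.

Finally, expand the unit kick along the unstable direction in single-site kicks. The Cauchy–Schwarz inequality and translation invariance give $\langle|v(t)|^2\rangle_T\le N\,\mathcal C(t)$. Equation (S12) then yields $\lambda_{(2)}\ge\sigma/2$, which is the lower bound in (13).
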